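\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}

\title{The crossover for the bad configurations of\\ random walk in random scenery occurs at $4/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sites of $\Z$ are colored black or white by fair coin tosses. An independent random walk, which pauses with probability $\eps\in[0,1)$ and otherwise steps to the right with probability $p\ge\frac12$, records the colors it sees. A configuration is bad if it is an essential discontinuity of the conditional law of the first recorded color given all the later ones.

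Blach\`ere, den Hollander and Steif conjectured that, for every $\eps$, the set of bad configurations changes from everything to nothing at $p=\frac45$. We prove this conjecture. For $p>\frac45$ and every $\eps$ there are no bad configurations, and the influence of distant colors decays exponentially. For $p<\frac45$ and every $\eps>0$ all configurations are bad. We also show that the bad configurations are dense at $p=\frac45$, $\eps=0$, and that for every $\eps$ the two-sided record is Gibbs if and only if $p>\frac45$.
\end{abstract}

\section{Introduction}\label{S1}

\subsection{Random walk in random scenery}

Fix $p\in[\frac12,1]$ and $\eps\in[0,1)$, and put
\[
a:=(1-\eps)p,\qquad b:=(1-\eps)(1-p).
\]
Let $(S_n)_{n\ge0}$ be the random walk with $S_0=0$ whose steps $X_n=S_n-S_{n-1}$ equal $+1$, $0$, $-1$ with probabilities $a$, $\eps$, $b$. Independently of the walk, each $x\in\Z$ receives a color $C_x\in\{B,W\}$ by a fair coin toss. The \emph{color record} is the stationary process
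\[
Y_n:=C_{S_n},\qquad n\ge0.
\]
We refer to \cite{HS} for a survey. Our aim is to find the parameters for which the law of $Y_0$ given $Y_1,Y_2,\dots$ depends continuously on the conditioning.

\subsection{Bad configurations and variations}

Let $\Omega:=\{B,W\}^{\N}$. For a finite word $y=y_1^n=(y_1,\dots,y_n)$, write
\[
Z(y):=\P(Y_1^n=y)>0,\qquad g(y):=\P(Y_0=B\mid Y_1^n=y).
\]

\begin{definition}\label{bad}
A configuration $\eta\in\Omega$ is \emph{bad} if, for some $\delta>0$ and every $m$, there is a word $y$ of some length $n\ge m$ with $y_1^m=\eta_1^m$ and $|g(y)-g(\eta_1^n)|\ge\delta$. The set of bad configurations is denoted by $\B$.
\end{definition}

Every version of $\P(Y_0=B\mid Y_1,Y_2,\dots)$ is discontinuous at the points of $\B$, and some version is continuous at all other points (\cite[Proposition 6]{MRV}, \cite[Theorem 1.2]{HSW}). To quantify continuity, let
\[
\var_m:=\sup\{|g(y)-g(\bar y)|\colon y_1^m=\bar y_1^m\},
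\]
where $y$ and $\bar y$ are finite words, possibly of different lengths, with at least $m$ letters. If $\var_m\to0$, then $\B=\varnothing$.

We say that the stationary extension $(Y_n)_{n\in\Z}$ is \emph{Gibbs} if $\P(Y_0=B\mid Y_n,\,n\neq0)$ has a continuous version with values in $(0,1)$.

\subsection{Earlier work}

The bad configurations of the joint process of steps and colors were studied in \cite{HSW}. For the colors alone, Blach\`ere, den Hollander and Steif \cite[Theorem 1.3]{BHS} proved the following.
\begin{itemize}
\item $\B=\varnothing$ in a neighborhood of $(p,\eps)=(1,0)$, which for $\eps=0$ includes all $p>1/(1+5^5 12^{-6})$.
\item $\B=\Omega$ for $\eps=0$ and $p\in(\frac12,\frac45)$.
\item $\B\notin\{\varnothing,\Omega\}$ for $\eps=0$ and $p=\frac12$.
\end{itemize}
They conjectured that $\frac45$ is the unique crossover value for every $\eps$. In particular, their Conjecture 1.4 asserts that $\B=\varnothing$ whenever $p>\frac45$, and their Section 5 poses the problem of proving that $\B=\Omega$ for $p<\frac45$ and $\eps>0$. We know of no later progress on either question.

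The value $\frac45$ comes from the record that is entirely black. Conditioning on this record amounts to conditioning a biased walk to avoid Bernoulli traps, a model with a well-known transition from zero to positive speed; see \cite{MG,IV}, and \cite{KS} for the critical Brownian analogue. The difficulty in the present problem is that one needs estimates that hold uniformly over all records.

\subsection{Main theorems}

\begin{theorem}\label{main}
\textup{(i)} If $p\in(\frac45,1]$ and $\eps\in[0,1)$, then there are $c_1,c_2>0$ such that $\var_m\le c_1e^{-c_2m}$ for all $m$. In particular, $\B=\varnothing$.

\textup{(ii)} If $p\in[\frac12,\frac45)$ and $\eps\in(0,1)$, then $\B=\Omega$.

\textup{(iii)} If $p=\frac45$ and $\eps=0$, then $\B$ is dense in $\Omega$.
\end{theorem}

Together with the results for $\eps=0$ quoted above, parts (i) and (ii) prove the conjecture: apart from the known exceptional point $(\frac12,0)$, all configurations are bad for $p<\frac45$ and none is bad for $p>\frac45$. By part (iii), for $\eps=0$ a continuous version exists if and only if $p>\frac45$.

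Our second theorem covers all parameters, including the critical ones.

\begin{theorem}\label{gibbs}
For every $p\in[\frac12,1]$ and $\eps\in[0,1)$, the following are equivalent:
\[
\textup{(a)}\ \ p>\tfrac45;\qquad
\textup{(b)}\ \ \sum_m\var_m<\infty;\qquad
\textup{(c)}\ \ (Y_n)_{n\in\Z}\text{ is Gibbs}.
\]
\end{theorem}

We do not identify $\B$ completely on the line $p=\frac45$. It remains open whether $\B$ is empty there when $\eps>0$, and whether $\B=\Omega$ when $\eps=0$.

The three parts of Theorem \ref{main} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}, and Theorem \ref{gibbs} is proved in Section \ref{S5}.

\subsection{Path weights}

If $p=1$, then $g(y)=\eps1\{y_1=B\}+\frac12(1-\eps)$. Thus $Y$ is a Markov chain with positive transition probabilities, and our claims are immediate. From now on $p<1$, and we put
\[
\sigma:=\sqrt{ab},\qquad \rho:=\eps+2\sigma,\qquad
\lambda:=\sqrt{a/b}\ge1,\qquad z:=\lambda/2.
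\]
Note that $z-1$ has the same sign as $p-\frac45$.

A \emph{path} is a sequence $s=(s_1,\dots,s_n)$ of integers with steps in $\{0,\pm1\}$, considered up to translation. Its step $k$ goes from $s_k$ to $s_{k+1}$. Write $D(s):=s_n-s_1$, and let $R(s)$ be the number of visited sites. Give a pause the weight $w(0):=\eps$ and a move the weight $w(\pm1):=\sigma$, and let $w(s)$ be the product of the weights of the steps. The probability that $S_1^n$ is a translate of $s$ is then $w(s)\lambda^{D(s)}$.

The path $s$ is \emph{compatible} with $y$, written $s\sim y$, if $s_i=s_j$ implies $y_i=y_j$. Averaging over the scenery, as in \cite[Proposition 2.5]{BHS}, gives
\begin{equation}\label{pi}
Z(y)=\sum_{s\sim y}\pi(s),\qquad \pi(s):=w(s)\lambda^{D(s)}2^{-R(s)}.
\end{equation}
Let $P_y(s):=\pi(s)1\{s\sim y\}/Z(y)$ be the conditional law of the path, and let $E_y$ be its expectation.

A \emph{bridge} is a path with $s_1\le s_i\le s_n$ for all $i$. Since $R\ge D+1$,
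\begin{equation}\label{bridge}
\pi(s)\le\tfrac12w(s)z^{D(s)},\qquad\text{with equality for bridges.}
\end{equation}
So when $p>\frac45$, stretching a path into a bridge by reflections increases its weight exponentially in the displacement gained. This is the mechanism behind Theorem \ref{main}(i).

Finally, $X_1$ is independent of the later steps and of the scenery seen from $S_1$. Hence
\begin{equation}\label{psi}
g(y)=E_y[\psi_y],\qquad
\psi_y(s):=a\chi(s_1-1)+\eps\chi(s_1)+b\chi(s_1+1)\in[0,1].
\end{equation}
Here $\chi(s_i):=1\{y_i=B\}$, and $\chi:=\frac12$ at sites that $s$ does not visit.

\section{$\B=\varnothing$ for $p>\frac45$}\label{S2}

Throughout this section $z>1$. We reduce Theorem \ref{main}(i) to three lemmas in Section \ref{S2.1} and prove them in Sections \ref{S2.2}--\ref{S2.4}.

\subsection{Proof of Theorem \ref{main}(i): Three lemmas}\label{S2.1}

The first lemma is the unfolding of Hammersley and Welsh \cite{HW}. What makes it useful here is that it preserves compatibility with every word. For $x>1$, let
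\[
\Gamma(x):=\prod_{k\ge1}(1+x^{-k})^2<\infty.
\]

\begin{lemma}\label{unfold}
There is a map $U$ from paths to bridges with the same number of steps such that:

\textup{(a)} $w(Us)=w(s)$, and $s=\phi\circ Us$ for some $\phi\colon\Z\to\Z$ with increments $\pm1$. In particular, $s\sim y$ implies $Us\sim y$.

\textup{(b)} For every bridge $s'$ and every $x>1$,
\[
\sum_{s\colon Us=s'}x^{D(s)-D(s')}\le\Gamma(x).
\]
\end{lemma}

Call $k\in\{1,\dots,n-1\}$ a \emph{cut time} of $s$ if $\max_{i\le k}s_i<\min_{i>k}s_i$. Equivalently, step $k$ goes upwards and no other step crosses the same edge. Let $CT=CT(s)$ be the set of cut times, and define
\[
f(j):=\sup P_y(CT\cap I=\varnothing),
\]
where the supremum is over all $n$, all words $y$ of length $n$ and all $I\subseteq\{1,\dots,n-1\}$ with $|I|\ge j$. The next lemma is our main estimate.

\begin{lemma}\label{cuts}
There is a $\beta>0$ such that $f(j)\le\Gamma(\sqrt z)\,(1+\beta)^{-j}$ for all $j\ge0$.
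\end{lemma}

The passage from cut times to continuity is due to \cite[Lemmas 2.2 and 2.3]{BHS}. We use the following sharper form of their criterion.

\begin{lemma}\label{compare}
For all $m\ge1$, $\var_m\le f(\lfloor m/2\rfloor)$.
\end{lemma}

Lemmas \ref{cuts} and \ref{compare} give $\var_m\le\Gamma(\sqrt z)(1+\beta)^{-\lfloor m/2\rfloor}$, which is Theorem \ref{main}(i).

\subsection{Proof of Lemma \ref{unfold}}\label{S2.2}

Suppose that $s$ does not end at its maximum $M$. Let $t$ be the time of its last visit to $M$, and reflect the part after time $t$ about $M$. This preserves $w$, and the old path is the image of the new one under $x\mapsto M-|x-M|$. The maximum increases by
\[
A:=M-\min_{i>t}s_i\ge1.
\]
After time $t$ the new path stays in $[M+1,M+A]$. This has two consequences. First, the reflection can be undone if $A$ is known, because $M$ is the new maximum minus $A$, and $t$ is the time of the last visit of the new path to $M$. Second, a further reflection of the same kind increases the maximum by at most $A-1$.

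Repeating the operation, we therefore reach a path $s^+$ that ends at its maximum. The successive increases form a set $\mathcal A$ of distinct positive integers, occurring in decreasing order. The pair $(s^+,\mathcal A)$ determines $s$, and $D(s^+)\ge D(s)+\sum_{A\in\mathcal A}A$.

Next treat the beginning of $s^+$ in the same way: as long as the path does not start at its minimum, reflect about the minimum the part that precedes the first visit to it. The endpoint remains a maximum, so we arrive at a bridge $Us$ and a second set $\mathcal A'$. Property (a) follows by composing the folding maps. The triple $(Us,\mathcal A,\mathcal A')$ determines $s$, and
\[
D(Us)-D(s)\ge\sum_{A\in\mathcal A}A+\sum_{A\in\mathcal A'}A.
\]
Summing over all pairs of finite subsets of $\N$ gives (b).\qed

\subsection{Proof of Lemma \ref{cuts}}\label{S2.3}

Fix $y$ and $I$. From a path without cut times in $I$ we construct one bridge for each subset of $I$, and then we bound the total weight sent to a given bridge. Counting with such multivalued maps is familiar from self-avoiding walk; see \cite{K,DH}.

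\medskip\noindent
1. \emph{The construction.} Let $s\sim y$ have no cut time in $I$, and let $J\subseteq I$. Delete the steps $\xi_k:=s_{k+1}-s_k$ with $k\in J$. This leaves pieces $s^0,\dots,s^{|J|}$, some of which may be single points. Join the bridges $Us^0,\dots,Us^{|J|}$ in this order by upward steps. The result is a bridge $s'=\Phi(s,J)$ with $J\subseteq CT(s')$.

The unfolded pieces occupy disjoint adjacent intervals. The maps in Lemma \ref{unfold}(a) therefore combine into one function $\phi$ on $[s'_1,s'_n]\cap\Z$ such that
\[
s=\phi\circ s'.
\]
In particular, $s'\sim y$. The increments of $\phi$ lie in $\{0,\pm1\}$, since on the joining edges they equal the deleted steps.

\medskip\noindent
2. \emph{New cut times force a gain in displacement.} Put
\[
G:=D(s')-D(s),\qquad \nu(s'):=|CT(s')\cap I|.
\]
We claim that
\begin{equation}\label{gain}
G\ge\tfrac12\nu(s')\qquad\text{and}\qquad G\ge\sum_{i=0}^{|J|}\,[D(Us^i)-D(s^i)].
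\end{equation}
The second inequality holds because $\xi_k\le1$. For the first, let $n_0$ and $n_-$ be the numbers of edges on which $\phi$ has increment $0$ and $-1$. Since $D(s)=\phi(s'_n)-\phi(s'_1)$, we have $G=n_0+2n_-$.

Call an edge of $[s'_1,s'_n]$ \emph{regular} if $\phi$ has increment $+1$ on it and no other edge has the same image. The crossings of a given edge of $\Z$ by $\phi$ alternate in direction. If none of them is downward, then there is at most one. If $d\ge1$ of them are downward, then there are at most $2d+1\le3d$ in all. Hence at most $n_0+3n_-\le2G$ edges are not regular.

If step $k$ of $s'$ is the only crossing of a regular edge, then step $k$ of $s$ goes upwards and is the only crossing of the image edge, so that $k\in CT(s)$. Since $CT(s)\cap I=\varnothing$, the cut times of $s'$ in $I$ use distinct edges that are not regular. This proves \eqref{gain}.

\medskip\noindent
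3. \emph{Summation.} By \eqref{bridge} and Lemma \ref{unfold}(a),
\[
\pi(s)\le\pi(s')\,z^{-G}\prod_{k\in J}\frac{w(\xi_k)}{\sigma}.
\]
Put $x:=\sqrt z$ and $\Gamma:=\Gamma(x)$. Write $z^{-G}=x^{-G}x^{-G}$, and apply one inequality of \eqref{gain} to each factor. The pair $(s',J)$ determines the bridges $Us^i$, while $s$ is determined by its pieces and its deleted steps. Since $\sum_\xi w(\xi)=\rho$, Lemma \ref{unfold}(b) gives
\[
\sum_{s\colon\Phi(s,J)=s'}\pi(s)\le\pi(s')\,x^{-\nu(s')/2}\,\Gamma^{|J|+1}(\rho/\sigma)^{|J|}.
\]
Multiply by $\beta^{|J|}$, and sum over the bridges $s'\sim y$ and the sets $J\subseteq CT(s')\cap I$. On the left every pair $(s,J)$ occurs exactly once, so
\[
(1+\beta)^{|I|}\sum_{\substack{s\sim y\\ CT(s)\cap I=\varnothing}}\pi(s)
\le\Gamma\sum_{s'\sim y}\pi(s')\left(\frac{1+\beta\Gamma\rho/\sigma}{\sqrt x}\right)^{\nu(s')}.
\]
For $\beta:=\sigma(\sqrt x-1)/(\Gamma\rho)>0$, the right-hand side equals $\Gamma Z(y)$.\qed

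\subsection{Proof of Lemma \ref{compare}}\label{S2.4}

Let $y_1^m=\bar y_1^m$ and $k<m$. A path with cut time $k$ consists of a path $s_1^k$ that ends at its maximum, an upward step, and a path $s_{k+1}^n$ that starts at its minimum. The two parts have disjoint ranges. Hence $\pi(s)=a\,\pi(s_1^k)\,\pi(s_{k+1}^n)$, and compatibility can be checked on each part separately. It follows that the law of $s_1^k$ given $k\in CT$ is the same under $P_y$ and $P_{\bar y}$.

On the event $\{k\in CT\}$, the earlier cut times are determined by $s_1^k$. Moreover, $\psi_y(s)$ is determined by $s_1^k$ and $y_1^{k+1}$, because the site $s_1+1$ is visited by time $k+1$ and the site $s_1-1$ is not visited after time $k$.

Let
\[
I:=\{1\le k<m\colon P_y(k\in CT)\ge P_{\bar y}(k\in CT)\}.
\]
After interchanging $y$ and $\bar y$ if necessary, we have $|I|\ge\lfloor m/2\rfloor$. Let $\tau$ be the first cut time in $I$, if there is one. The preceding observations show that
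\[
E_y[\psi_y;\,\tau=k]\ge E_{\bar y}[\psi_{\bar y};\,\tau=k],\qquad k\in I.
\]
Summing over $k$ and using \eqref{psi}, we get $g(y)\ge g(\bar y)-f(\lfloor m/2\rfloor)$. The same argument for $1-\psi$ gives $1-g(y)\ge1-g(\bar y)-f(\lfloor m/2\rfloor)$.\qed

\section{$\B=\Omega$ for $p\in[\frac12,\frac45)$ and $\eps\in(0,1)$}\label{S3}

Throughout this section $z<1$ and $\eps>0$. We extend a given word in two ways. One extension makes it likely that $S_1$ is an isolated white site, and the other that $S_1$ has a white neighbor. Forcing an isolated white site by long black runs was suggested in \cite[Section 5]{BHS}. We use different words and the opposite order of limits: the length of the runs tends to infinity before their number does.

\subsection{Proof of Theorem \ref{main}(ii): Two lemmas}

Fix $\eta\in\Omega$ and $m\ge1$. By the symmetry between the colors, we may assume that $\eta_1=W$. Put $r:=m+1$ and $v:=\eta_1^mW$. Let $u=(u_0,\dots,u_{2r})$ be one of the two words
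\[
u^{\rm alt}:=[WB]^rW,\qquad u^{\rm wh}:=W^{2r+1}.
\]
For $K,N\in\N$, consider
\begin{equation}\label{word}
y:=v\,[B^Nu]^K\,B^NW,
\end{equation}
whose length $n$ is the same for both choices of $u$. By the \emph{runs} of $y$ we mean the $K+1$ displayed blocks $B^N$. On $\{Y_1^n=y\}$ each run is read inside a maximal black interval of the scenery. Since a run is preceded and followed by $W$, it starts and finishes at endpoints of that interval. Define the following subevents of $\{Y_1^n=y\}$:
\begin{itemize}
\item $\cE$: all runs are read in the same maximal black interval, and the number of sites of this interval lies in $[N^{1/4},N^{2/5}]$.
\item $\cF$: for some $\tau\in\{-1,+1\}$, we have $C_{S_r+\tau i}=u_i$ and $C_{S_r-\tau i}=B$ for $1\le i\le r$.
\end{itemize}
The next two lemmas hold for both choices of $u$.

\begin{lemma}\label{ends}
$\displaystyle\lim_{K\to\infty}\liminf_{N\to\infty}\P(\cF\mid\cE)=1$.
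\end{lemma}

\begin{lemma}\label{one}
For every $K$, $\displaystyle\lim_{N\to\infty}\P(\cE\mid Y_1^n=y)=1$.
\end{lemma}

To deduce the theorem, choose $K$ and then $N$ such that $\P(\cF\mid Y_1^n=y)\ge1-b/4$ for both words. The site $S_1$ is white and lies within distance $r-1$ of $S_r$. On $\cF$, it therefore has two black neighbors if $u=u^{\rm alt}$, and at least one white neighbor if $u=u^{\rm wh}$. The event $\cF$ depends only on the steps after time $1$ and on the scenery seen from $S_1$, and these are independent of $X_1$. Since $a\ge b$, we get
\[
\P(Y_0=W\mid\cF)=\eps\ \text{ for }u^{\rm alt},\qquad
\P(Y_0=W\mid\cF)\ge\eps+b\ \text{ for }u^{\rm wh}.
\]
The two values of $g(y)$ thus differ by at least $b/2$, and one of them differs from $g(\eta_1^n)$ by at least $b/4$. As $m$ was arbitrary, $\eta$ is bad.

\subsection{The walk in an interval}\label{S3.2}

Let $Q_\ell$ be the $\ell\times\ell$ tridiagonal matrix with $\eps$ on the diagonal and $\sigma$ next to it. Then $Q_\ell^{N-1}(x,x')$ is the total $w$-weight of the paths with $N$ points that go from $x$ to $x'$ inside $\{1,\dots,\ell\}$. The eigenvalues and orthonormal eigenvectors of $Q_\ell$ are
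\[
\eps+2\sigma\cos\frac{j\pi}{\ell+1}
\qquad\text{and}\qquad
x\mapsto\sqrt{\frac2{\ell+1}}\,\sin\frac{j\pi x}{\ell+1},\qquad j=1,\dots,\ell.
\]
Let $\rho_\ell$ be the largest eigenvalue and put $h(\ell):=\log(\rho/\rho_\ell)$. The function $h$ is decreasing and lies between two positive multiples of $\ell^{-2}$. Moreover,
\begin{equation}\label{Qbound}
Q_\ell^{N-1}(x,x')\le\rho_\ell^{N-1}.
\end{equation}
Because $\eps>0$, the other eigenvalues have modulus at most $\rho_\ell e^{-c/\ell^2}$, with $c>0$ independent of $\ell$. Consequently, as $N\to\infty$, uniformly in $\ell\le N^{2/5}$ and $x,x'\in\{1,\ell\}$,
\begin{equation}\label{Qasymp}
Q_\ell^{N-1}(x,x')=[1+o(1)]\,q_\ell,\qquad
q_\ell:=\frac{2}{\ell+1}\sin^2\Bigl(\frac{\pi}{\ell+1}\Bigr)\rho_\ell^{N-1}.
\end{equation}
Indeed, the relative error is $O(\ell^3e^{-c(N-1)/\ell^2})$.

\subsection{Proof of Lemma \ref{ends}}

1. \emph{Loops.} For $c\in\{B,W\}^r$, color the sites $-r,\dots,-1$ black, the site $0$ white, and the sites $1,\dots,r$ according to $c$. Let $L(c)$ be the total $w$-weight of the paths from $0$ to $0$ with $2r$ steps that read $u$ on this coloring. We claim that $L$ has a unique maximum at
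\[
c^*:=(u_1,\dots,u_r).
\]
A loop that reads $u^{\rm wh}$ stays in $[0,r]$. A loop that reads $u^{\rm alt}$ never pauses and stays in $[-1,r]$. In both cases, a loop that reads $u$ on some $c$ also reads $u$ on $c^*$. The loop that goes straight to $r$ and back reads $u$ on $c^*$ and on no other $c$. This proves the claim.

\medskip\noindent
2. \emph{Decomposition on $\cE$.} By translation invariance, we may place the common black interval at $\{1,\dots,\ell\}$ and sum over the starting point of the path. Call the white sites $0$ and $\ell+1$ the \emph{gates}. Put
\[
c^-:=(C_{-i})_{1\le i\le r},\qquad c^+:=(C_{\ell+1+i})_{1\le i\le r},
\]
and let $\tau=-1$ or $+1$ according as the walk is at the left or the right gate at time $r$.

Take $N$ so large that $N^{1/4}>2r$. Then each copy of $u$ is read along a loop at one of the gates. So the path consists of an initial piece that reads $v$, followed by $K+1$ passages through the interval from a gate to a gate, separated by $K$ loops.

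Let $H_\tau(c^\tau)$ be the sum of $w\lambda^D$ over the possible initial pieces. It does not depend on $\ell$, $N$ or $K$. It is strictly positive, because a walk that can pause can read $v$ using only the gate and its black neighbor.

By \eqref{Qasymp}, a passage has $w$-weight $[1+o(1)]\sigma^2q_\ell$, whichever gates it joins. A loop has $w$-weight $L(c^-)$ or $L(c^+)$, according to its gate. The displacement from time $r$ to time $n$ is $0$ or $-\tau(\ell+1)$, according to the last gate. Summing over the gates at which the passages end, we find that the part of $\cE$ with given $(\ell,\tau,c^-,c^+)$ has probability
\begin{equation}\label{formula}
[1+o(1)]\,2^{-\ell-2-2r}(\sigma^2q_\ell)^{K+1}\bigl(1+\lambda^{-\tau(\ell+1)}\bigr)\,
H_\tau(c^\tau)\,[L(c^-)+L(c^+)]^K.
\end{equation}
Here $K$ is fixed, $N\to\infty$, and the error is uniform in $(\ell,\tau,c^-,c^+)$.

\medskip\noindent
3. \emph{Conclusion.} If $c^-=c^+=c^*$, then $\cF$ occurs. Comparing the terms \eqref{formula} with the same $\ell$ and $\tau$ gives
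\[
\limsup_{N\to\infty}\P(\cF^c\mid\cE)\le
4^r\,\frac{\max_{\tau,c}H_\tau(c)}{\min_{\tau,c}H_\tau(c)}
\left(\frac{L(c^*)+\max_{c\ne c^*}L(c)}{2L(c^*)}\right)^K.
\]
By step 1, this tends to zero as $K\to\infty$.\qed

\subsection{Proof of Lemma \ref{one}}

As in the trapping problem \cite{DV}, the best interval for a run has length of order $N^{1/3}$. We show that a second interval is too expensive. Constants in this proof may depend on $p,\eps,m$ and $K$, but not on $N$.

Suppose that the runs use $d$ distinct maximal black intervals, numbered in order of first use. Let $\ell_1,\dots,\ell_d$ be their lengths, and let $k_i\ge1$ be the number of runs in the $i$th interval, so that $\sum_ik_i=K+1$. Specify also the steps that are not internal to a run, the index of the interval used by each run, and the ends (left or right) at which each run starts and finishes. There are $O(1)$ ways to do this. Together with the lengths, these data determine the positions of the intervals relative to $S_1$.

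The intervals are disjoint, so they are all black with probability $2^{-\sum_i\ell_i}$. Only $O(1)$ times lie outside the runs, and hence $D\le R\le\sum_i\ell_i+O(1)$. By \eqref{Qbound}, the probability that $Y_1^n=y$ with given $(\ell_i,k_i)_{i\le d}$ is therefore at most
\begin{equation}\label{cost}
O(1)\,\rho^{(K+1)(N-1)}e^{-T},\qquad
T:=\sum_{i=1}^d\,[\alpha\ell_i+k_i(N-1)h(\ell_i)],
\end{equation}
where $\alpha:=-\log z>0$. Put
\[
T_*:=\min_{\ell\ge1}\,[\alpha\ell+(K+1)(N-1)h(\ell)]=O(N^{1/3}).
\]

If some $\ell_i$ lies outside $[N^{1/4},N^{2/5}]$, then $T$ is at least a positive multiple of $N^{2/5}$. In particular, for large $N$ the minimum defining $T_*$ is attained inside this range. If all $\ell_i$ lie in the range and $d\ge2$, then replacing each $h(\ell_i)$ by $h(\max_j\ell_j)$ shows that $T\ge T_*+\alpha N^{1/4}$. For large $N$, this last inequality thus holds whenever $\cE$ fails.

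There are $O(N^{K+1})$ choices of $(\ell_i,k_i)_{i\le d}$ with all $\ell_i\le N$. The sum of $e^{-T}$ over the other choices is $O(e^{-\alpha N})$. So \eqref{cost} yields
\[
\P(\{Y_1^n=y\}\setminus\cE)\le O(N^{K+1})\,\rho^{(K+1)(N-1)}e^{-T_*-\alpha N^{1/4}}.
\]
On the other hand, take $\tau=-1$, $c^-=c^+=c^*$ and a minimizing $\ell$ in \eqref{formula}. This gives
\[
\P(\cE)\ge N^{-O(1)}\rho^{(K+1)(N-1)}e^{-T_*}.
\]
The ratio of these two probabilities tends to zero.\qed

\section{$\B$ is dense for $p=\frac45$ and $\eps=0$}\label{S4}

We now prove Theorem \ref{main}(iii), using the pivots introduced in \cite[Section 3]{BHS}. Paths do not pause, and $\lambda=2$, so \eqref{pi} becomes
\begin{equation}\label{critical}
\pi(s)=\tfrac12\sigma^{n-1}\,2^{-(s_1-\min s)}\,2^{-(\max s-s_n)}.
\end{equation}
Thus a path can travel arbitrarily far and come back to its starting point at a bounded cost.

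\subsection{Configurations with finitely many pivots}

Call $i\ge2$ a \emph{pivot} of $\eta$ if $\eta_{i-1}=\eta_{i+1}$, and say that $s$ \emph{turns} at $i$ if $s_{i-1}=s_{i+1}$. A configuration is determined by its first two letters and its pivots, and these may be prescribed freely. We use three facts.
\begin{itemize}
\item[(I)] A compatible path turns only at pivots.
\item[(II)] If a compatible path goes straight through the same site at times $i$ and $j$, then $i$ is a pivot if and only if $j$ is. Indeed, both statements say that the two neighbors of the site have the same color.
\item[(III)] A path that turns exactly at the pivots is compatible. Indeed, it reads the configuration on a suitable translate of the periodic coloring $\cdots WWBBWWBB\cdots$.
\end{itemize}

Suppose that $\eta$ has finitely many pivots. By (I), there are finitely many infinite paths compatible with $\eta$, and each of them is eventually monotone. Let $\cS(\eta)$ consist of those that eventually increase, and give $s\in\cS(\eta)$ the \emph{mass} $2^{-(s_1-\min s)}$. Let $A(\eta)>0$ be the total mass, and let $\gamma(\eta)$ be the average of $\psi_\eta$ with respect to these masses. By \eqref{critical}, the eventually decreasing paths are negligible as $n\to\infty$. Hence \eqref{psi} gives
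\begin{equation}\label{gamma}
\lim_{n\to\infty}g(\eta_1^n)=\gamma(\eta).
\end{equation}

\subsection{Proof of Theorem \ref{main}(iii)}

Let $\eta$ have finitely many pivots, and choose $k\ge2$ larger than all of them. For $M\ge3k$, obtain $\eta'$ from $\eta$ by adding a pivot at $M$, and obtain $\eta''$ by adding pivots at $M$ and $2M+k$. Both agree with $\eta$ in the first $M$ letters.

A path that increases from time $k$ on visits a new site at every time from $2k$ on. Its compatibility and its value of $\psi$ are therefore the same for $\eta$, $\eta'$ and $\eta''$. So the paths in $\cS(\eta')$ or $\cS(\eta'')$ that turn at no added pivot are exactly those in $\cS(\eta)$. The paths that turn at $M$ and not later decrease from time $k$ to time $M$, and their total mass is $O(2^{-M})$. In particular,
\begin{equation}\label{onepivot}
\lim_{M\to\infty}\gamma(\eta')=\gamma(\eta).
\end{equation}

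It remains to consider paths $s\in\cS(\eta'')$ that turn at $2M+k$. Such a path also turns at $M$, since otherwise its final ascent through $s_M$ would contradict (II). It then descends to $s_k-2k$, so that its final ascent goes straight through all of $s_1,\dots,s_k$ at times that are not pivots. By (II), it turns at every pivot of $\eta$. By (I) and (III), there is exactly one such path, and its mass $A'=2^{s_k-2k-s_1}$ does not depend on $M$.

This path visits both neighbors of $s_1$, and they have different colors. Its value of $\psi$, which we call $\psi^*(\eta)$, is therefore $\frac15$ or $\frac45$. The value is determined by $\eta_2$ and the direction of the first step, and this direction is determined by the parity of the number of pivots of $\eta$. We conclude that
\begin{equation}\label{twopivots}
\lim_{M\to\infty}\gamma(\eta'')=\frac{A(\eta)\gamma(\eta)+A'\psi^*(\eta)}{A(\eta)+A'},
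\qquad \psi^*(\eta')=1-\psi^*(\eta).
\end{equation}

By \eqref{gamma} and \eqref{twopivots}, a configuration $\eta$ with finitely many pivots is bad whenever $\gamma(\eta)\ne\psi^*(\eta)$. For example, $[WWBB]^\infty$ has $\gamma=\frac25$ and $\psi^*=\frac45$. If instead $\gamma(\eta)=\psi^*(\eta)$, then \eqref{onepivot} and \eqref{twopivots} give $|\gamma(\eta')-\psi^*(\eta')|\to\frac35$, so that $\eta'$ is bad for all large $M$. In either case $\eta$ lies in the closure of $\B$. Since the configurations with finitely many pivots are dense, so is $\B$.\qed

\section{The Gibbs property holds exactly for $p>\frac45$}\label{S5}

This section contains the proof of Theorem \ref{gibbs}.

\subsection{Proof that (a) implies (b) and (c)}

Let $z>1$. Statement (b) follows from Theorem \ref{main}(i). By \eqref{bridge} and Lemma \ref{unfold}, the path is a bridge with $P_y$-probability at least $1/\Gamma(z)$. A bridge does not visit $s_1-1$, so \eqref{psi} gives
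\begin{equation}\label{nonnull}
\min\{g(y),1-g(y)\}\ge\frac{a}{2\Gamma(z)}\qquad\text{for all }y.
\end{equation}
Write $g(B\mid y):=g(y)$ and $g(W\mid y):=1-g(y)$. For $\xi\in\{B,W\}^{\Z\setminus\{0\}}$, stationarity gives
\[
\log\frac{Z(\xi_{-n}^{-1}B\,\xi_1^n)}{Z(\xi_{-n}^{-1}W\xi_1^n)}
=\log\frac{g(B\mid\xi_1^n)}{g(W\mid\xi_1^n)}
+\sum_{i=1}^n\log\frac{g(\xi_{-i}\mid\xi_{-i+1}^{-1}B\,\xi_1^n)}{g(\xi_{-i}\mid\xi_{-i+1}^{-1}W\xi_1^n)}.
\]
By (b) and \eqref{nonnull}, each term on the right converges uniformly in $\xi$ as $n\to\infty$, and the $i$th summand is $O(\var_{i-1})$ uniformly in $n$ and $\xi$. The left-hand side therefore converges uniformly to a continuous real function. By martingale convergence, this function is a version of the conditional log-odds of $\{Y_0=B\}$ given all other colors. This proves (c).\qed

\subsection{Proof that (b) and (c) fail for $p\le\frac45$}

Now $1\le\lambda\le2$. Let $P^0$ be the law of the symmetric walk that gives a path with $n$ points the probability $w(s)/\rho^{n-1}$, and put
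\[
\zeta_n:=Z(B^n)/\rho^{n-1}=E^0[\lambda^D2^{-R}].
\]
We have $\lambda^D2^{-R}\le2^{-(s_1-\min s)}\le1$, so $\zeta_n\to0$ by recurrence. For a lower bound, fix $\ell\ge2$ and keep only the paths that start at $1$ and stay in $\{1,\dots,\ell\}$. The positive eigenvector of $Q_\ell$ in Section \ref{S3.2}, which is also an eigenvector when $\eps=0$, gives $\zeta_n\ge c_\ell(\rho_\ell/\rho)^{n-1}$ with $c_\ell>0$. Since $\rho_\ell\to\rho$, we have shown that
\begin{equation}\label{zeta}
\zeta_n\to0\qquad\text{and}\qquad\zeta_n^{1/n}\to1.
\end{equation}

Suppose that (b) holds. Then $g(B^n)=\rho\,\zeta_{n+1}/\zeta_n$ converges, and by \eqref{zeta} its limit is $\rho$. Hence $|\zeta_{n+1}/\zeta_n-1|\le\var_n/\rho$ is summable. This forces $\zeta_n$ to have a positive limit, which contradicts \eqref{zeta}.

Next, for every $\delta>0$, $P^0(R\ge\delta n)$ is exponentially small in $n$. By \eqref{zeta},
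\[
P_{B^n}(R\ge\delta n)\le P^0(R\ge\delta n)/\zeta_n\to0,
\]
and so $E_{B^n}[R]=o(n)$. A path is compatible with $B^{k-1}WB^{n-k}$ exactly when the site $s_k$ is visited at no other time. Therefore
\[
\sum_{k=1}^n\frac{Z(B^{k-1}WB^{n-k})}{Z(B^n)}\le E_{B^n}[R]=o(n).
\]
If (c) held, then by compactness the conditional probability of $W$ at a given time, given all other colors, would be bounded below by a positive constant. Each of the $n$ summands would be at least this constant, which is a contradiction.\qed

\end{document}
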